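\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\hf}{{\frac12}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\te}{\theta}
\newcommand{\vt}{\vartheta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\vp}{\varphi}
\newcommand{\lt}{\ell^2(\Z)}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\Arg}{Arg}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prp}[Thm]{Proposition}
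\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}

\begin{document}
\title[Orthogonality relations for arbitrary parameters]
{Orthogonality relations for basic hypergeometric series\\
with arbitrary parameters and boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{basic hypergeometric series, Jacobi operator, spectral decomposition,
$q$-exponential function}

\begin{abstract}
The hypergeometric $q$-difference operator on a lattice $tq^\Z$ is studied for complex parameters and an arbitrary boundary condition. We obtain orthogonality relations for linear combinations of two ${}_2\vp_1$-series, and we determine exactly when the associated operator on $\lt$ is similar to a normal operator. This gives the spectral decomposition of every self-adjoint extension for every value of the lower parameter $c$, where Koelink treated two parameter regimes with $c=-q$. We locate the discrete mass points, and we determine when they lie on $q$-quadratic grids. The Ismail-Zhang $q$-exponential function itself is the kernel of an invertible transform with an explicit complex measure, and no positive measure on $\C$ can make these kernels orthogonal.
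\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Orthogonality relations for special functions often express the spectral theorem for an operator of which they are eigenfunctions. For the series ${}_2\vp_1(ay,a/y;c;q,x)$ the eigenvalue equation is
\begin{equation}\label{eq:hyp}
(c-a^2x)f(qx)+(2azx-c-q)f(x)+(q-x)f(x/q)=0,\qquad z=\tfrac12(y+y^{-1}),
\end{equation}
see \cite[Exerc.~1.13]{GR}. On a lattice $x\in tq^\Z$ it defines a doubly infinite Jacobi operator $L$.

For positive $c$, with a single ${}_2\vp_1$-series as kernel, the spectral theorem for $L$ is the little $q$-Jacobi function transform of Kakehi, Masuda and Ueno \cite{Kake}, \cite{KMU}, see also \cite[App.~A]{KS} and \cite{GroB}. One self-adjoint extension for $c=q$ is diagonalised in \cite[App.~C]{GKK}. Groenevelt \cite{GroA} considers $|c|=q$ and $q^2<c<1$ on a larger lattice, with a matching condition at the origin.

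The closest earlier work is that of Koelink \cite{Koel}. It is motivated by the $q$-exponential function of Ismail and Zhang \cite{IZ}, which in base $q^2$ reads
\begin{equation}\label{eq:E}
\E_{q^2}(z;s)=\frac{(-s;q)_\infty}{(q^2s^2;q^4)_\infty}\,
{}_2\vp_1(q^\hf y,q^\hf/y;-q;q,-s).
\end{equation}
Koelink takes $c=-q$ and finds three parameter regimes in which $L$ is symmetric. In two of them he diagonalises all self-adjoint extensions \cite[Thms.~5.8, 6.3]{Koel}. The mass points are given as the zeros of a function, and they are located, on two $q^2$-quadratic grids, only for $a^2=q$. The kernel is always a sum of two series, so there is no orthogonality relation for $\E_{q^2}$ itself.

In this paper we remove these restrictions. The parameters $a$, $c$, $t$ are non-zero complex numbers, subject only to the condition that the recurrence does not split, and the boundary condition is arbitrary. The orthogonality relations are given in Theorem \ref{thm:orth}. The main result is Theorem \ref{thm:main}. It shows that the spectral expansion always converges unconditionally after grouping the eigenvalues in sets of bounded size, and it gives a necessary and sufficient condition for $L$ to be similar to a normal operator.

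For symmetric $L$ we obtain the spectral decomposition of every self-adjoint extension, and we show that our functions have no other positive orthogonality measures on $\R$, see Theorem \ref{thm:sa}. In Theorem \ref{thm:mass} each mass point is either explicit or the root of an explicit monotone equation, and all but finitely many of these roots are given by convergent series. We do not give closed forms for them. In fact, Proposition \ref{prop:grid} shows that for a sum of two series a quadratic grid occurs only in the case found in \cite{Koel}. Finally, Theorem \ref{thm:E} gives orthogonality relations and an inversion formula for $\E_{q^2}$ itself. The measure is complex, and by Proposition \ref{prop:nogo} positivity cannot be achieved.

The solutions and the Green kernel are used as in \cite{KS}, \cite{Koel}, and integrating the Green kernel over large contours is the classical method of \cite{Titc}. The additional ingredient is a set of estimates which are uniform in both the lattice variable and the spectral variable. Our model for the large eigenvalues reduces for $c=-q$ to the Jacobi matrix with entries $q^{-k}$ solved by Ismail and \v Stampach \cite{IS}. For the Bessel differential operator, complex parameters and boundary conditions have been studied by Derezi\'nski and Richard \cite{DR}.

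The paper is organised as follows. The solutions are introduced in \S\ref{sec:sol} and estimated in \S\ref{sec:est}. In \S\ref{sec:op} we define the operator and find its resolvent. The spectral decomposition is derived in \S\ref{sec:complex} for complex parameters and in \S\ref{sec:sa} for the symmetric case. Quadratic grids and $\E_{q^2}$ are the subject of \S\ref{sec:E}.

{\em Notation.} We fix $0<q<1$ and use the notation of \cite{GR}. We put $\te(x)=(x,q/x;q)_\infty$ and $\te(x_1,\ldots,x_r)=\te(x_1)\cdots\te(x_r)$, so that
\begin{equation}\label{eq:theta}
\te(xq^k)=(-x)^{-k}q^{-\hf k(k-1)}\te(x),\qquad k\in\Z.
\end{equation}
Further, $\N=\{1,2,\ldots\}$, $\T$ is the unit circle, and circles are positively oriented. Throughout, $z=\hf(y+y^{-1})$ and $z_0=\hf(y_0+y_0^{-1})$. The letter $K$ denotes positive constants which may depend on the parameters, and $X\asymp Y$ means $X/K\le Y\le KX$.

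\section{The recurrence relation and its solutions}\label{sec:sol}

In this section we bring \eqref{eq:hyp} into Jacobi form and normalise its solutions. For $a,c,t\in\C^*$ put
\[
\al=\frac1t,\qquad \be=\frac{c}{a^2t},\qquad \ga=\frac q{at},\qquad \de=\frac c{at}.
\]
These four numbers are related only by $\ga\de=q\al\be$, and $c=q\de/\ga$. For $f_k=f(tq^k)$ equation \eqref{eq:hyp} becomes
\[
2zf_k=a(1-\be q^{-k})f_{k+1}+(\ga+\de)q^{-k}f_k+a^{-1}(1-\al q^{1-k})f_{k-1}.
\]
We assume $\al,\be\notin q^\Z$, since otherwise the recurrence splits. With the principal square root, define
\[
a_k=\sqrt{(1-\al q^{-k})(1-\be q^{-k})},\qquad
\om_k=\prod_{j<k}a_j^{-1},\qquad \kappa_k=\frac{(-1)^kq^{\hf k(k+1)}}{\om_k}.
\]
Then $\om_k^{-2}=(\al q^{1-k},\be q^{1-k};q)_\infty$, and $g_k=\om_ka^k(\be q^{1-k};q)_\infty f_k$ satisfies
\begin{equation}\label{eq:rec}
Lg=zg,\qquad 2(Lg)_k=a_kg_{k+1}+(\ga+\de)q^{-k}g_k+a_{k-1}g_{k-1}.
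\end{equation}
Interchanging $\ga$ and $\de$ preserves $L$ and replaces $c$ by $q^2/c$. So we assume $|c|\le q$ from now on, without loss of generality.

Put $\Omega(b_1,b_2;d;x)=(d,x;q)_\infty\,{}_2\vp_1(b_1,b_2;d;q,x)$. By Jackson's transformation \cite[(1.5.4)]{GR},
\begin{equation}\label{eq:Omega}
\Omega(b_1,b_2;d;x)=\sum_{n=0}^\infty\frac{(b_1;q)_n}{(q;q)_n}(dq^n,b_1xq^n;q)_\infty\,
q^{\hf n(n-1)}\prod_{j=0}^{n-1}(dxq^j-b_2x).
\end{equation}
Hence $\Omega$ is entire in all variables, and Euler's series for $(-X;q)_\infty$ gives
\begin{equation}\label{eq:Obound}
|\Omega(b_1,b_2;d;x)|\le(-|b_1|,-|d|,-|b_1x|,-|b_2x|,-|dx|;q)_\infty .
\end{equation}

\begin{Lem}\label{lem:sol}
The sequences
\begin{align*}
u_k(z)&=\kappa_k\ga^{-k}\,\Omega\Bigl(\frac{q\al y}{\ga},\frac{q\al}{\ga y};\frac{q\de}{\ga};\frac{q^k}{\al}\Bigr),\\
F_k(y)&=\frac{\om_ky^{-k}}{(qy^2;q)_\infty}\,\Omega\Bigl(\frac{\ga y}{\be},\frac{\de y}{\be};qy^2;\be q^{1-k}\Bigr),
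\qquad y^2\notin q^{-\N},
\end{align*}
solve \eqref{eq:rec}, and $u_k$ is entire in $z$. With $p(y;\ga)=(q\al y/\ga,q\be y/\ga;q)_\infty$ and $h_1(y)=p(y;\ga)\te(\ga y)$ we have
\[
u_k(z)=\frac{h_1(y)}{(y^2;q)_\infty}F_k(y^{-1})+\frac{h_1(y^{-1})}{(y^{-2};q)_\infty}F_k(y),
\qquad y^2\notin q^\Z.
\]
Uniformly for $k\in\Z$ and $0<|y|\le1$,
\begin{align}
F_k(y)&=\om_ky^{-k}\bigl(1+\cO(|y|q^{-k})\bigr)&&\text{if $|y|q^{-k}$ stays bounded},\label{eq:asF}\\
u_k(z)&=\kappa_k\ga^{-k}\bigl((c;q)_\infty+\cO(q^k/|y|)\bigr)&&\text{if $q^k/|y|$ stays bounded}.\label{eq:asu}
\end{align}
\end{Lem}

\begin{proof}
By \eqref{eq:theta}, $u$ and $F$ correspond under $f\mapsto g$ to the standard solutions
\[
(c;q)_\infty\te(t)\,{}_2\vp_1(ay,a/y;c;q,tq^k),\qquad
(ay)^{-k}\,{}_2\vp_1(ay,aqy/c;qy^2;q,\be q^{1-k}).
\]
The connection formula is \cite[(4.3.2)]{GR} for generic parameters. The general case follows by continuity after division by $\om_k$. The estimates are read off from \eqref{eq:Omega}.
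\end{proof}

If $c\ne q$, we define $v$ and $h_2$ by interchanging $\ga$ and $\de$ in $u$ and $h_1$. If $c=q$, we put $v=\ga\partial_\ga u$ and $h_2=\ga\partial_\ga h_1$, where $\al$, $\be$ are fixed and $\de=q\al\be/\ga$. Then $v$ is again a solution, since $\ga\partial_\ga(\ga+\de)=\ga-\de=0$.

We now fix $(A,B)\in\C^2\setminus\{(0,0)\}$. If $c\in q^{1+\N}$, where $u$ and $v$ are linearly dependent, we take $B=0$. Put
\[
\psi=Au+Bv,\qquad H=Ah_1+Bh_2,\qquad C(y)=\frac{H(y)}{(y^2;q)_\infty},
\]
so that
\begin{equation}\label{eq:cexp}
\psi_k(z)=C(y)F_k(y^{-1})+C(y^{-1})F_k(y).
\end{equation}

The Wronskian is $[f,g]_k=\hf a_k(f_{k+1}g_k-f_kg_{k+1})$. For two solutions of \eqref{eq:rec} it does not depend on $k$, and the recurrence gives
\begin{equation}\label{eq:Q}
f_kg_l-f_lg_k=[f,g]\,Q_{k,l}(z)
\end{equation}
with polynomials $Q_{k,l}$ independent of $f$ and $g$.

\begin{Lem}\label{lem:wr}
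We have $[F(y),\psi(z)]=\hf(y^{-1}-y)C(y)$ and $[u,v]=\hf\Delta$, where
\[
\Delta=\frac q\de\,\te(\al,\be,\de/\ga)\quad(c\ne q),\qquad
\Delta=-\frac q\ga(q;q)_\infty^2\,\te(\al,\be)\quad(c=q).
\]
For no $z$ is $\psi(z)$ the zero sequence.
\end{Lem}

\begin{proof}
Letting $k\to-\infty$ gives $[F(y),F(y^{-1})]=\hf(y^{-1}-y)$, and we apply \eqref{eq:cexp}. For $c\ne q$ let $k\to\infty$ in $[u,v]_k$, using \eqref{eq:asu} and
\[
\frac{a_k}{\om_k\om_{k+1}}=\om_{k+1}^{-2}\sim(\al\be)^kq^{-k(k+1)}\te(\al,\be).
\]
The case $c=q$ follows by differentiating the result at $\ga=\de$. If $\Delta=0$, then $\psi=Au$, which is non-zero by \eqref{eq:asu}.
\end{proof}

\section{Estimates for large values of the spectral parameter}\label{sec:est}

In this section we study $H$ and the solutions as $y\to0$. For $k\ge0$ put
\[
M_k=|A||\ga|^{-k}+|B||\de|^{-k},\qquad
\si_k=|\kappa_k|M_k\asymp|A||c|^{k/2}+|B||q^2/c|^{k/2},
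\]
where $|B|$ is replaced by $(k+1)|B|$ if $c=q$. By \eqref{eq:asu}, combined with Cauchy's estimate in $\ga$ if $c=q$,
\begin{equation}\label{eq:aspsi}
\psi_k(z)=\kappa_k\bigl(m_k+\cO(M_kq^k/|y|)\bigr)\qquad\text{if $q^k/|y|$ stays bounded}.
\end{equation}
Here $m_k=A(c;q)_\infty\ga^{-k}+B(q^2/c;q)_\infty\de^{-k}$ if $c\ne q$. If $c=q$, then $m_k=(q;q)_\infty(A+B(d-k))\ga^{-k}$ for a constant $d$. In both cases $|m_k|+|m_{k+1}|\asymp M_k$ for large $k$.

So $\psi(z)$ is square summable at $+\infty$ if and only if $B=0$ or $|c|>q^2$. We then call $\psi$ {\em admissible}. In that case there is a $\rho\in[q,1)$ with $\si_l\le K\rho^{l-k}\si_k$ for $l\ge k\ge0$.

Let $\cA=\{w\mid q^2\le|w|\le1\}$. For $n\ge0$ we write $y=q^nw$ and put
\[
H_n(w)=(-w)^nq^{\hf n(n-1)}H(y)/M_n,\qquad \tau_n=|\om_ny^{-n}|.
\]
Then
\begin{equation}\label{eq:Hsize}
|H(y)|=\si_n\tau_n|H_n(w)|,\qquad M_{n+1}H_{n+1}(w)=-wM_nH_n(qw).
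\end{equation}
With $\varrho(y)=\ga\partial_\ga\log p(y;\ga)$, it follows from \eqref{eq:theta} that $M_nH_n(w)$ equals
\begin{equation}\label{eq:Hn}
\begin{cases}
A\ga^{-n}p(y;\ga)\te(\ga w)+B\de^{-n}p(y;\de)\te(\de w),&c\ne q,\\[2pt]
\ga^{-n}p(y;\ga)\bigl\{(A-nB+B\varrho(y))\te(\ga w)+B\ga w\,\te'(\ga w)\bigr\},&c=q.
\end{cases}
\end{equation}
Let $Z$ be the set of zeros of $H$, or equivalently of $C$, in $0<|y|<1$. We call $Z$ {\em separated} if $|y_0/y_1-1|$ is bounded away from zero for distinct $y_0,y_1\in Z$.

\begin{Lem}\label{lem:zeros}
{\rm(i)} There are $\ep>0$ and $r_n\in(q^{n+1},q^n)$, $n\ge0$, such that $|H_n(w)|\ge\ep$ for $|y|=r_n$. The function $H$ has $n+\cO(1)$ zeros in $r_n<|y|<1$, counted with multiplicity.

{\rm(ii)} Assume that the zeros in $Z$ are simple. Then $Z$ is separated if and only if $|H_n'(w_0)|\ge1/K$ for all $n\ge1$ and all zeros $w_0\in\cA$ of $H_n$.
\end{Lem}

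\begin{proof}
By \eqref{eq:Hn} the $H_n$ are locally uniformly bounded on $\C^*$. Each limit function for $n\to\infty$ has the form $A'\te(\ga w)+B'\te(\de w)$ with $|A'|+|B'|=1$, where $B'=0$ if $c=q$. By \eqref{eq:theta} it is not identically zero, so it has no zeros on some circle $|w|=r\in(q,1)$. A subsequence argument now gives $\ep$ and $r_n$. On these circles $H_n'/H_n$ is uniformly bounded, so $H$ has winding number $-n+\cO(1)$ along $|y|=r_n$. This proves (i).

By Hurwitz's theorem and the second relation in \eqref{eq:Hsize}, each of the two conditions in (ii) fails precisely when some limit function has a multiple zero.
\end{proof}

We take $r_0>q^\hf$ so close to $1$ that all zeros of $H$ in $r_0\le|y|\le r_0^{-1}$ lie on $\T$. Then $Z$ is the union of the sets $Z_n=\{y_0\in Z\mid r_{n+1}<|y_0|<r_n\}$, which have bounded cardinality. Define
\[
G_{k,l}(y)=G_{l,k}(y)=\frac{F_k(y)\psi_l(z)}{C(y)},\qquad k\le l.
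\]

\begin{Lem}\label{lem:limit}
Fix $k,l\in\Z$ and $\ep>0$. Then $G_{k,l}(y)=\de_{k,l}+\cO(|y|)$ as $n\to\infty$, uniformly for $w\in\cA$ with $|H_n(w)|\ge\ep$.
\end{Lem}

\begin{proof}
The constants in this proof may depend on $k$ and $l$. By \eqref{eq:Obound} and \eqref{eq:theta},
\begin{equation}\label{eq:ubound}
|u_l(z)|\le K(-q^{l+1}/|\ga y|;q)_\infty\le K\te(-|\ga y|q^{-l})\le K|y|^l\te(-|\ga y|),
\end{equation}
and $\te(-|\ga y|)\asymp|\ga w|^{-n}q^{-\hf n(n-1)}$. For $c\ne q$ the same holds for $v_l$ with $\de$ in place of $\ga$. For $c=q$, Cauchy's estimate on a circle of radius $|\ga|/(n+2)$ around $\ga$ gives the bound for $v_l$ with an extra factor $n+1$. Hence $|\psi_l(z)|\le K|y|^l\si_n\tau_n$. By \eqref{eq:asF} and \eqref{eq:Hsize} we get $G_{k,l}(y)=\cO(|y|^{l-k})$ for $k\le l$.

Since $a_kF_{k+1}(y)=y^{-1}F_k(y)(1+\cO(|y|))$, Lemma \ref{lem:wr} gives
\[
G_{k,k}(y)\bigl(1+\cO(|y|)\bigr)-a_ky\,G_{k,k+1}(y)=1-y^2 ,
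\]
which settles the case $k=l$.
\end{proof}

\begin{Lem}\label{lem:local}
Let $\psi$ be admissible and $n$ sufficiently large. There are meromorphic functions $\tilde G_{k,l}$ on $q^n\cA$ such that $G_{k,l}-\tilde G_{k,l}$ is holomorphic there and
\[
|H_n(w)\tilde G_{k,l}(y)|\le K\rho^{|k-n|+|l-n|},\qquad w\in\cA,\ k,l\in\Z.
\]
There are also indices $j_\pm$ with $|H_n(w)G_{j_-,j_+}(y)|\ge1/K$ on $\cA$. The constant $K$ is independent of $n$, $k$, $l$.
\end{Lem}

\begin{proof}
For $k\le n$ we have $|\om_ky^{-k}|=\tau_n\prod_{j=k}^{n-1}|ya_j|$, where $|ya_j|\le K\max(q^n,q^{n-j})$. So the factors are bounded, and all but a bounded number of them are at most $q$. By \eqref{eq:asF} and \eqref{eq:aspsi},
\[
|F_k(y)|\le K\tau_n\rho^{n-k}\quad(k\le n),\qquad
|\psi_l(z)|\le K\si_n\rho^{l-n}\quad(l\ge n).
\]
Put $j_-=n-N$ and choose $j_+\in\{n+N,n+N+1\}$ with $|m_{j_+}|\asymp M_{j_+}$. We fix $N$, independently of $n$, so large that the error terms in \eqref{eq:asF} for $j_-$ and in \eqref{eq:aspsi} for $j_+$ are at most half of the main terms. Since $|ya_j|\asymp1$ for $|j-n|\le N+1$, we get on $\cA$
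\[
|F_{j_-}|\asymp\tau_n,\qquad|\psi_{j_+}|\asymp\si_n,\qquad
|F_{j_+}|\le K\tau_n,\qquad|\psi_{j_-}|\le K\si_n .
\]
For $k\le l$ define $\tilde G_{k,l}=\tilde G_{l,k}$ by
\[
C\,\tilde G_{k,l}=
\begin{cases}
F_kF_l\,\psi_{j_-}/F_{j_-},&l<n,\\
F_k\psi_l,&k\le n\le l,\\
\psi_k\psi_l\,F_{j_+}/\psi_{j_+},&n<k.
\end{cases}
\]
Then $G_{k,l}-\tilde G_{k,l}$ is holomorphic by \eqref{eq:Q} and Lemma \ref{lem:wr}. Both estimates follow from $|C(y)|\asymp\si_n\tau_n|H_n(w)|$.
\end{proof}

\section{The Jacobi operator and its resolvent}\label{sec:op}

In this section $\psi$ is admissible. Let $\{e_k\}$ be the standard basis of $\lt$ and $\D$ its linear span. We let $L_\psi$ be the operator $L$ with domain
\[
\D_\psi=\bigl\{\xi\in\lt\bigm| L\xi\in\lt,\ \lim_{k\to\infty}[\xi,\psi(z)]_k=0\bigr\}.
\]
The domain does not depend on $z$, because $\psi_k(z)-\psi_k(0)=\cO(q^k\si_k)$ by \eqref{eq:aspsi} and $a_k=\cO(q^{-k})$. For $|c|>q^2$ we obtain one operator for each point $(A:B)$ of the complex projective line. For $|c|\le q^2$ the sequence $q^{-k}u_k$ is bounded at $+\infty$, so the boundary condition holds for every sequence that is square summable there.

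\begin{Prp}\label{prop:res}
The operator $L_\psi$ is closed. Its point spectrum is $S=\{z_0\mid y_0\in Z\}$, and its spectrum is $\Sigma=[-1,1]\cup S$. For $z\notin\Sigma$ and $|y|<1$ the resolvent $(z-L_\psi)^{-1}$ has matrix $2G_{k,l}(y)/(y^{-1}-y)$.
\end{Prp}

\begin{proof}
Let $|y|\le1$. A solution in $\lt$ has Wronskian zero with $F(y)$, as we see by letting $k\to-\infty$, so it is a multiple of $F(y)$. By \eqref{eq:asF} and Lemma \ref{lem:wr}, $F(y)\in\D_\psi$ if and only if $y\in Z$. For $y\in\T$, truncations of $F(y)$ to long intervals of negative indices are approximate eigenvectors. So $\Sigma$ is contained in the spectrum.

Let $z\notin\Sigma$. For solutions $f$, $g$ we have
\[
\frac{g_{k+1}}{f_{k+1}}-\frac{g_k}{f_k}=\frac{2[g,f]}{a_kf_kf_{k+1}}.
\]
Taking $f=F(y)$ gives $\psi_k(z)=\cO(|y|^k)$ as $k\to-\infty$. Taking $f=u(z)$ gives $F_k(y)=\cO(k|q^2/c|^{k/2})$ as $k\to\infty$. Hence $G_{k,l}=\cO(|y|^{|k-l|})$ for $k,l\le0$. The remaining entries are square summable. For $|c|>q^2$ this holds because $F(y)\in\lt$. For $|c|\le q^2$ we use in addition $G_{k,l}=\cO((k+1)q^k|c|^{(l-k)/2})$ for $0\le k\le l$.

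So the stated matrix defines a bounded operator $R$, and $(z-L)R\eta=\eta$ by Lemma \ref{lem:wr}. Finally $[R\eta,\psi(z)]_k=\sum_{l>k}\psi_l(z)\eta_l\to0$, so $R\eta\in\D_\psi$.
\end{proof}

\section{Spectral decomposition of $L$ for complex parameters}\label{sec:complex}

We first derive the orthogonality relations, for which $\psi$ need not be admissible.

Let $y_0$ be a zero of $C$ with $0<|y_0|\le1$, so that $\psi(z_0)$ is a non-zero multiple of $F(y_0)$. If $y_0^2\notin q^\Z$ we put $\tilde C(y)=C(y^{-1})$. At the remaining points \eqref{eq:cexp} degenerates, and we put $\tilde C(y)=\psi_j(z)/F_j(y)$ for some $j$ with $\psi_j(z_0)\ne0$. By \eqref{eq:cexp} or \eqref{eq:Q}, both $\tilde C$ and $(\psi_k-\tilde CF_k)/C$ are holomorphic at $y_0$, and $\tilde C(y_0)\ne0$. Therefore
\begin{equation}\label{eq:res}
\Res_{y=y_0}\frac{G_{k,l}(y)}y=\Res_{y=y_0}\frac{\psi_k(z)\psi_l(z)}{y\,C(y)\tilde C(y)}.
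\end{equation}

\begin{Thm}\label{thm:orth}
For all parameters and all $(A,B)$ as in \S\ref{sec:sol}, and all $k,l\in\Z$,
\[
\de_{k,l}=\frac1{4\pi i}\int_{|y|=r_0}\frac{\psi_k(z)\psi_l(z)}{C(y)C(y^{-1})}\frac{dy}y
-\sum_{y_0}\Res_{y=y_0}\frac{\psi_k(z)\psi_l(z)}{y\,C(y)\tilde C(y)}.
\]
The sum is the limit for $n\to\infty$ of the sum over the zeros of $C$ in $r_n<|y|\le1$, where the zeros on $\T$ get weight $\hf$.
\end{Thm}

\begin{proof}
By Lemmas \ref{lem:zeros} and \ref{lem:limit},
\begin{equation}\label{eq:circle}
\lim_{n\to\infty}\frac1{2\pi i}\int_{|y|=r_n}G_{k,l}(y)\frac{dy}y=\de_{k,l}.
\end{equation}
By \eqref{eq:cexp}, $\psi_k\psi_l/(C(y)C(y^{-1}))=G_{k,l}(y)+G_{k,l}(y^{-1})$. So the first term in the theorem is the mean of $\frac1{2\pi i}\int G_{k,l}\,dy/y$ over the two circles $|y|=r_0^{\pm1}$. Move both circles to $|y|=r_n$ and use \eqref{eq:res}.
\end{proof}

Assume that $C$ has no zeros on $\T$ and that the zeros in $Z$ are simple. Then Theorem \ref{thm:orth} reads $\int\psi_k\psi_l\,d\mu=\de_{k,l}$, where $\mu$ is the locally finite complex measure on $\Sigma$ given by
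\begin{equation}\label{eq:mu}
\int f\,d\mu=\frac1{2\pi}\int_0^\pi\frac{f(\cos\chi)\,d\chi}{C(e^{i\chi})C(e^{-i\chi})}
-\sum_{y_0\in Z}\frac{f(z_0)}{y_0C'(y_0)\tilde C(y_0)}.
\end{equation}
If $\Delta\ne0$, Lemma \ref{lem:wr} gives $\Delta\,y\,(qy^2;q)_\infty F(y)=h_2(y)u(z)-h_1(y)v(z)$. So $h_1$ and $h_2$ have no common zero in $0<|y|\le1$, and
\begin{equation}\label{eq:mass}
\mu(\{z_0\})=\frac{(1-y_0^{-2})\,\zeta}{\Delta\,H'(y_0)},\qquad
\text{where }\bigl(h_2(y_0),-h_1(y_0)\bigr)=\zeta\,(A,B).
\end{equation}
For $\xi\in\D$ we define $(\F\xi)(z)=\sum_k\xi_k\psi_k(z)$.

\begin{Prp}\label{prop:suff}
Let $\psi$ be admissible, and assume
\begin{equation}\label{eq:cond}
\text{$C$ has no zeros on $\T$, the zeros in $Z$ are simple, and $Z$ is separated.}
\end{equation}
Then $\F$ extends to a bounded bijection from $\lt$ onto $L^2(|\mu|)$, and $\F L_\psi\F^{-1}$ is multiplication by $z$.
\end{Prp}

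\begin{proof}
We first show that $\F$ is bounded. On $\T$ the function $C$ has no zeros, and poles at most at $\pm1$. So $1/C(y)$ and $C(y)/C(y^{-1})$ are bounded on $\T$. For $k\le0$ we have $F_k(y)=y^{-k}+\cO(q^{-k})$ on $\T$, so \eqref{eq:cexp} gives
\[
|C(y)C(y^{-1})|^{-\hf}\psi_k(z)=b_+(y)y^k+b_-(y)y^{-k}+\cO(q^{-k})
\]
with bounded $b_\pm$. For $k>0$ the left hand side is $\cO(\si_k)$. Parseval's identity for Fourier series now bounds the continuous part of $\|\F\xi\|$ by $K\|\xi\|$.

For $y_0\in Z_n$ with $n$ large, \eqref{eq:res} and Lemmas \ref{lem:zeros}(ii) and \ref{lem:local} give
\[
|\mu(\{z_0\})|^\hf\,|\psi_k(z_0)|\le K\rho^{|k-n|}.
\]
The sets $Z_n$ have bounded cardinality, and $\psi(z_0)\in\lt$ for the finitely many other zeros. So Young's inequality bounds the discrete part.

By continuity, Theorem \ref{thm:orth} gives
\begin{equation}\label{eq:pars}
\langle\xi,\eta\rangle=\int(\F\xi)(\F\bar\eta)\,d\mu,\qquad\xi,\eta\in\lt.
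\end{equation}
Hence $\|\xi\|^2\le K\|\F\xi\|\,\|\xi\|$, so $\F$ is injective with closed range.

Let $\la\notin\Sigma$. The vector $\xi=(\la-L_\psi)^{-1}e_l$ decays exponentially at both ends, and $\psi(z)$ is a bounded sequence for $z\in(-1,1)\cup S$. Summation by parts and the boundary condition give $(\la-z)(\F\xi)(z)=\psi_l(z)$. So $\F$ intertwines the resolvent with multiplication by $(\la-z)^{-1}$.

If $f$ is orthogonal to the range of $\F$, the finite measure $\psi_l\bar f\,|\mu|$ therefore has Cauchy transform zero off $\Sigma$. Taking residues at $S$ and using Stieltjes inversion on $[-1,1]$, we see that this measure is zero. Since $\psi(z)\ne0$ for all $z$, we get $f=0$.
\end{proof}

\begin{Prp}\label{prop:nec}
If $\psi$ is admissible and $L_\psi$ is similar to a normal operator, then \eqref{eq:cond} holds.
\end{Prp}

\begin{proof}
We have $\|(z-L_\psi)^{-1}\|\le K/\operatorname{dist}(z,\Sigma)$, and the Riesz projections of the points of $S$ are uniformly bounded. A zero $y_0\in Z$ of order $m$ is a pole of order $m$ of $G_{j,j}$ if $\psi_j(z_0)\ne0$, so $m=1$. Since $2\,dz/(y^{-1}-y)=-dy/y$, the Riesz projection of $z_0$ has matrix $-\Res_{y=y_0}G_{k,l}(y)/y$. By the last statement of Lemma \ref{lem:local}, $|H_n'|$ is bounded below at the zeros of $H_n$ in $\cA$. So $Z$ is separated by Lemma \ref{lem:zeros}(ii).

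Suppose that $C(y_0)=0$ with $y_0\in\T$. Choose $l$ with $\psi_l(z_0)\ne0$, put $y=(1-\ep)y_0$ and let $\ep\downarrow0$. Then $C(y)=\cO(\ep)$, and $\sum_{k\le l}|F_k(y)|^2\ge1/(K\ep)$ by \eqref{eq:asF}. So
\[
\|(z-L_\psi)^{-1}e_l\|\ge\frac{\ep^{-3/2}}{K|y^{-1}-y|}.
\]
On the other hand $2|y||z-\cos\chi|=|y-e^{i\chi}||y-e^{-i\chi}|$. Both factors are at least $\ep$, and their sum is at least $|1-y^2|$. Hence $\operatorname{dist}(z,\Sigma)\ge\frac14\ep|y^{-1}-y|$ for small $\ep$, which contradicts the resolvent bound.
\end{proof}

Let $P_c$ be the Riesz projection of $L_\psi$ for $[-1,1]$, and $P_n$ the one for $\{z_0\mid y_0\in Z_n\}$. We arrive at the main result.

\begin{Thm}\label{thm:main}
Let $\psi$ be admissible.

{\rm(i)} For every $\xi\in\lt$ we have $\xi=P_c\xi+\sum_{n\ge0}P_n\xi$, and the series converges unconditionally.

{\rm(ii)} The operator $L_\psi$ is similar to a normal operator if and only if \eqref{eq:cond} holds. In that case $\F\colon\lt\to L^2(|\mu|)$ is an isomorphism with inverse $(\F^{-1}f)_k=\int f\psi_k\,d\mu$, and
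\[
\langle L_\psi\xi,\eta\rangle=\int z\,(\F\xi)(z)\,(\F\bar\eta)(z)\,d\mu(z),
\qquad\xi\in\D_\psi,\ \eta\in\lt,
\]
with $\mu$ as in \eqref{eq:mu}.
\end{Thm}

\begin{proof}
Part (ii) follows from Propositions \ref{prop:suff} and \ref{prop:nec} and \eqref{eq:pars}. The matrix of $P_n$ is
\[
\frac1{2\pi i}\Bigl(\int_{|y|=r_{n+1}}-\int_{|y|=r_n}\Bigr)G_{k,l}(y)\frac{dy}y .
\]
For large $n$ we may replace $G_{k,l}$ by $\tilde G_{k,l}$. By Lemma \ref{lem:zeros} and \eqref{eq:Hsize}, $|H_n|\ge1/K$ on both circles, so the entries of $P_n$ are bounded by $K\rho^{|k-n|+|l-n|}$. By Schur's test all finite sums of distinct $P_n$ are uniformly bounded. For $\xi=e_l$ the expansion converges absolutely, and its sum is $e_l$ by \eqref{eq:circle}. Since $\D$ is dense, (i) follows.
\end{proof}

\begin{Rmk}
The set $Z$ is separated if no limit function of the $H_n$ has a multiple zero. This is always so for $|c|<q$, for $c=q$ and for $AB=0$, since the limit functions are then single theta functions. In the remaining case put $T(w)=\te(\ga w)/\te(\de w)$. A multiple zero $w$ requires $T'(w)=0$ and $|T(w)|=|B/A|$. Now $|T(qw)|=|T(w)|$, and $wT'(w)/T(w)$ is an elliptic function of order two on $\C^*/q^\Z$. So separation can fail for at most two values of $|B/A|$.
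\end{Rmk}

\section{Spectral decomposition of $L$ in the symmetric case}\label{sec:sa}

In this section we treat the self-adjoint extensions and locate their mass points. The operator $(L,\D)$ is symmetric if and only if $\ga+\de\in\R$ and $a_k^2>0$ for all $k$. The latter condition means that
\[
\be=\bar\al\notin\R,\qquad\text{or}\qquad\al,\be<0,\qquad\text{or}\qquad
\al,\be\in(q^{m+1},q^m)\text{ for some }m\in\Z.
\]
For $c=-q$ these correspond to the three regimes of \cite[Lemma~3.1]{Koel}. Since $\ga\de>0$, either $\ga$ and $\de$ are real or $\de=\bar\ga$. This leaves three cases, in which we choose $(A,B)$ as follows, with $\vt\in[0,\pi)$:
\begin{enumerate}
\item[(I)] $0<c\le q^2$ and $(A,B)=(1,0)$;
\item[(II)] $q^2<c\le q$ and $(A,B)=(\cos\vt,\sin\vt)$;
\item[(III)] $|c|=q$, $c\ne q$, and $(A,B)=(e^{-i\vt},e^{i\vt})$.
\end{enumerate}

\begin{Thm}\label{thm:sa}
{\rm(i)} Let $(L,\D)$ be symmetric. Its self-adjoint extensions are the operators $L_\psi$ with $(A,B)$ as in {\rm(I)--(III)}. For each of them \eqref{eq:cond} holds, $\mu$ is a positive measure on $\R$, and $\F\colon\lt\to L^2(\mu)$ is unitary and transforms $L_\psi$ into multiplication by the variable.

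{\rm(ii)} Let the parameters and $(A,B)$ be arbitrary. Suppose that the $\psi_k$, $k\in\Z$, are mutually orthogonal elements of $L^2(\nu)$ for a positive measure $\nu\ne0$ on $\R$. Then $(L,\D)$ is symmetric, $(A,B)$ is a multiple of a pair in {\rm(I)--(III)}, and $\nu$ is a multiple of $\mu$.
\end{Thm}

\begin{proof}
(i) For $|y|<1$ the solution $F(y)$ is determined by its behaviour at $-\infty$, so $\overline{F_k(\bar y)}=F_k(y)$. By Lemma \ref{lem:sol}, for real $z$ the solutions $u$, $v$ are real in (I) and (II), and conjugate to each other in (III). So $\psi$ is real on $\R$ and $C(\bar y)=\overline{C(y)}$.

We use Weyl's alternative, see \cite[\S2.6]{Tesc}. The coefficients are bounded at $-\infty$. Hence $(L,\D)$ is essentially self-adjoint unless all solutions are square summable at $+\infty$. If they are, the self-adjoint extensions are given by the conditions $\lim_{k\to\infty}[\xi,g]_k=0$, with $g$ a non-zero real solution of $Lg=0$. In (I), a solution $g$ with $[g,u]\ne0$ is not square summable at $+\infty$, by the first paragraph of \S\ref{sec:op}. In (II) and (III) all solutions are square summable there, and $\psi(0)$ runs through the non-zero real solutions up to scalars. This proves the first statement.

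Now Theorem \ref{thm:main}(ii) applies. The density in \eqref{eq:mu} is $|C(e^{i\chi})|^{-2}$. The matrix $\mu(\{z_0\})\psi_k(z_0)\psi_l(z_0)$ is a non-zero orthogonal projection, so $\mu(\{z_0\})>0$. Unitarity follows from \eqref{eq:pars}.

(ii) Multiplication by $x$ is symmetric in $L^2(\nu)$, so \eqref{eq:rec} gives $a_k\|\psi_{k+1}\|^2=\bar a_k\|\psi_k\|^2$. Thus all norms are equal. They are non-zero by Lemma \ref{lem:wr}, and we scale $\nu$ so that $V\colon e_k\mapsto\psi_k$ is an isometry. Then $VL=xV$ on $\D$, so $(L,\D)$ is symmetric.

If $|c|\le q^2$, let $\tilde L=L_u$, which has $\D$ as a core. Otherwise let $\tilde L=L_\psi$. The $\xi\in\D_\psi$ vanishing near $-\infty$ then form a core. For such $\xi$ the series $\sum\xi_k\psi_k(x)$ converges pointwise, and summation by parts gives $VL\xi=xV\xi$. In both cases $V\tilde L\subset xV$, so $\tilde L$ is symmetric, and it is self-adjoint by Proposition \ref{prop:res}.

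By (i), $\tilde L=L_{\psi'}$ for a solution $\psi'$ from (I)--(III), with measure $\mu'$. Since $V$ intertwines the resolvents, $\psi_k\overline{\psi_l}\,\nu=\psi'_k\psi'_l\,\mu'$ for all $k$, $l$. So $\psi(x)$ and $\psi'(x)$ are proportional for $\nu$-almost all $x$. By Lemma \ref{lem:wr}, $\psi$ is a constant multiple of $\psi'$, and the statement on $\nu$ follows.
\end{proof}

We turn to the mass points. In case (III) we may assume $\ga=|\ga|e^{i\phi}$ with $0<\phi<\pi$, so that $c=qe^{-2i\phi}$. For real $y$ with $0<|y|\le1$ we put $\Theta=\Theta_0+\Theta_1$, where
\begin{align*}
\Theta_0(y)&=\sum_{j\ge0}\Bigl(\Arg(1-\ga yq^j)+\Arg\bigl(1-q^{j+1}/(\ga y)\bigr)\Bigr),\\
\Theta_1(y)&=\sum_{j\ge1}\Bigl(\Arg(1-\al yq^j/\ga)+\Arg(1-\be yq^j/\ga)\Bigr).
\end{align*}
If $\al/\ga$ or $\be/\ga$ is real, then $\be=\bar\al$ and $|q\al/\ga|=q^\hf$. So no factor lies in $(-\infty,0]$, and $\Theta$ is a real-analytic argument of $h_1$. The function $\Theta_0$ is defined for all real $y\ne0$, and
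\begin{equation}\label{eq:Th0}
\Theta_0'(y)=-\sum_{j\in\Z}\frac{|\ga|q^j\sin\phi}{|1-\ga yq^j|^2},\qquad
\Theta_0(qy)-\Theta_0(y)=\begin{cases}\pi-\phi,&y>0,\\-\phi,&y<0.\end{cases}
\end{equation}
Put $\vt_n=\vt+(n+\hf)\pi$ for $n\in\Z$. By \eqref{eq:Th0} the equation $\Theta_0(w)=\vt_n$ has one positive root $w_n^+$ and one negative root $w_n^-$. For real $w\ne0$ let $\Lambda_w$ be the analytic function near $0$ with
\[
\Theta_0\bigl(w\Lambda_w(y)\bigr)=\Theta_0(w)-\Theta_1(y),\qquad\Lambda_w(0)=1 .
\]

\begin{Thm}\label{thm:mass}
{\rm(i)} In case {\rm(III)} we have $\Theta'<0$ on $(-1,0)\cup(0,1)$. The set $Z$ consists of the roots of $\Theta(y)=\vt_n$. There is one root $y_n^+\in(0,1)$ for each $n$ with $\vt_n>\Theta(1)$, and one root $y_n^-\in(-1,0)$ for each $n$ with $\vt_n<\Theta(-1)$. The masses are
\[
\mu(\{z_0\})=\frac{1-y_0^{-2}}{2|\Delta|\,\Theta'(y_0)}.
\]
Up to $\cO(1)$, the numbers of mass points in $(1,X)$ and in $(-X,-1)$ are $(1-\phi/\pi)\log_{1/q}X$ and $(\phi/\pi)\log_{1/q}X$. For all but finitely many mass points we have, with $w=w_n^\pm$, the convergent expansion
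\[
y_n^\pm=\sum_{m=1}^\infty\frac{w^m}{m!}\frac{d^{m-1}}{dy^{m-1}}\Lambda_w(y)^m\Big|_{y=0}
=w-\frac{q(\al+\be)\sin\phi}{(1-q)|\ga|\,w\Theta_0'(w)}\,w^2+\cO(|w|^3).
\]

{\rm(ii)} In cases {\rm(I)} and {\rm(II)} with $B=0$ we have
\[
Z=\bigl(\ga^{-1}q^\Z\cup\ga\al^{-1}q^{-\N}\cup\ga\be^{-1}q^{-\N}\bigr)\cap(-1,1).
\]
Call this set $Z^0$. In case {\rm(II)} with $B\ne0$, the set $Z$ consists of the roots of $h_2/h_1=-A/B$, and $h_2/h_1$ is strictly monotone on each component of $(-1,1)\setminus(Z^0\cup\{0\})$. Each component with both endpoints in $Z^0$ contains exactly one root. Up to finitely many points, $Z$ consists of
\[
y_n=\de^{-1}q^n\,Y(q^n,\eta_n),\qquad
\eta_n=\begin{cases}(c/q)^n,&c<q,\\1/n,&c=q,\end{cases}
\]
with $n$ large, where $Y$ is holomorphic near $(0,0)$ and $Y(\cdot,0)=1$.
\end{Thm}

\begin{proof}
The set $Z$ is real by Theorem \ref{thm:sa}.

(i) For real $y$ we have $h_2=\bar h_1$ and $H=2|h_1|\cos(\Theta-\vt)$. At a zero this gives $\zeta/H'=i/(2\Theta')$ in \eqref{eq:mass}. Since $\te(\al,\be)>0$,
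\[
\Delta=2iq|\ga|^{-1}\sin\phi\,|(c;q)_\infty|^2\,\te(\al,\be)=i|\Delta|,
\]
and the formula for the masses follows. Every $y\in(-1,0)\cup(0,1)$ is a zero of $H$ for some $\vt$, so the positivity of the masses gives $\Theta'<0$. The labelling and the counting now follow from \eqref{eq:Th0} and the boundedness of $\Theta_1$.

By \eqref{eq:Th0}, the function $\Lambda\mapsto\Theta_0(w\Lambda)-\Theta_0(w)$ has non-zero derivative at $1$ and is invariant under $w\mapsto qw$. By compactness, $\Lambda_w$ is analytic with $|\Lambda_w-1|\le\hf$ on a disc $|y|\le r$ independent of $w$. For $|w|<r/2$, Lagrange's inversion theorem shows that the stated series converges to the unique root of $y=w\Lambda_w(y)$ in this disc. This root is real, has the sign of $w$, and satisfies $\Theta(y)=\Theta_0(w)$.

(ii) The set $Z^0$ is the zero set of $h_1$ in the punctured disc. For $B\ne0$, \eqref{eq:mass} becomes
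\[
\mu(\{z_0\})=\frac{y_0^{-2}-1}{B^2\Delta\,(h_2/h_1)'(y_0)}.
\]
Varying $\vt$ as before, we find that $(h_2/h_1)'$ has the sign of $\Delta$. Each point of $Z^0$ is a pole of $h_2/h_1$, which gives the interlacing.

Put $w=x/\de$ in \eqref{eq:Hn}, and divide by $B\de^{-n}p(y;\de)$ if $c<q$ and by $-nB\ga^{-n}p(y;\ga)$ if $c=q$. The equation $H=0$ takes the form $\te(x)+\eta_nW(x,q^n)=0$, with $W$ holomorphic near $(1,0)$. Since $\te'(1)\ne0$, the implicit function theorem gives $Y$. The limit functions of the $H_n$ are multiples of $\te(\de w)$, so by Hurwitz's theorem there are only finitely many other zeros.
\end{proof}

\begin{Rmk}
For $c=-q$, Theorem \ref{thm:sa}(i) contains \cite[Thms.~5.8, 6.3]{Koel} and the regime omitted there. In this case $\phi=\pi/2$, so the mass points always tend to both $+\infty$ and $-\infty$. Moreover $w_n^\pm=q^{\pm2n}w_0^\pm$, and the coefficients of the expansion do not depend on $n$. So, up to finitely many points, $Z$ is the image of two geometric progressions under two fixed convergent power series.
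\end{Rmk}

\section{Quadratic grids and the $q$-exponential function}\label{sec:E}

In this section the parameters are complex again. If $\psi$ is a single ${}_2\vp_1$-series, then $Z$ is a geometric progression up to a finite set. If $c=-q$ and $a^2=q$, then
\[
H(y)=(qy^2;q^2)_\infty\bigl(A\te(\ga y)+B\te(-\ga y)\bigr),
\]
so that $q^2Z\subset Z$, cf.\ \cite[Rem.~5.11]{Koel}. There are no other cases with a quadratic grid, whatever its base.

\begin{Prp}\label{prop:grid}
Assume $AB\ne0$, or $c=q$ and $B\ne0$. Suppose that there are $y_0\ne0$ and $0<|\la|<1$ with $y_0\la^n\in Z$ for all large $n$. Then $c=-q$ and $a^2=q$.
\end{Prp}

\begin{proof}
Let $c\ne q$, so that $c\notin q^\Z$. For small $y$ the equation $H(y)=0$ reads $T(y)R(y)=-B/A$, where $T(y)=\te(\ga y)/\te(\de y)$ and $R(y)=p(y;\ga)/p(y;\de)$. So $T(y_0\la^n)\to-B/A$.

The function $D(y)=T(\la y)/T(y)$ is meromorphic on the compact group $\C^*/q^\Z$, and $D(y_0\la^n)\to1$. In this group a subsequence of $\la^n$ tends to the identity. By continuity $D(y_0\la^m)=1$ for every $m$. Hence $T(y_0\la^n)$ is eventually constant, and $R(y_0\la^n)=1$ for large $n$. It follows that
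\[
0\equiv\log R(y)=-\sum_{j=1}^\infty\frac{(\al^j+\be^j)(\ga^{-j}-\de^{-j})}{j(1-q^j)}(qy)^j .
\]
The first coefficient gives $\be=-\al$, and the second then gives $\de=-\ga$. This means $c=-q$ and $a^2=q$.

For $c=q$ the equation is $T(y)+\varrho(y)=-A/B$, where now $T(y)=\ga y\,\te'(\ga y)/\te(\ga y)$ and $T(qy)=T(y)-1$. The same argument with $D(y)=T(\la y)-T(y)$ gives $\varrho\equiv0$. This is impossible, since the first two coefficients of $\varrho(y)=\sum_{j\ge1}(\al^j+\be^j)(qy/\ga)^j/(1-q^j)$ cannot both vanish.
\end{proof}

We finally consider \eqref{eq:E}. Let $s\in\C^*$ with $s^2\notin q^{2\Z}$, and put $E_k(z)=\E_{q^2}(z;sq^k)$. Imaginary $s$ corresponds to the Fourier kernel. Define
\[
N_k=(-q)^k(-q;q)_\infty^2\,\te(s,-s)\frac{(s^2q^{2k+2};q^4)_\infty}{(s^2q^{2k};q^4)_\infty},\qquad
z_n=-\tfrac12\bigl(sq^{n+\hf}+s^{-1}q^{-n-\hf}\bigr).
\]

\begin{Thm}\label{thm:E}
Let $|s|\notin q^{\hf+\Z}$, and define $\mu$ by
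\begin{align*}
\int f\,d\mu={}&\frac1{2\pi}\int_0^\pi f(\cos\chi)\,
\frac{(e^{2i\chi},e^{-2i\chi};q^2)_\infty}{\te(-q^\hf se^{i\chi},-q^\hf se^{-i\chi})}\,d\chi\\
&+\sum_{n\in\Z,\ |s|q^{n+1/2}<1}\frac{(-q)^{-n-1}(1-s^2q^{2n+1})}{(q;q)_\infty^2\,\te(s,-s)}\,f(z_n).
\end{align*}
Then $\int E_kE_l\,d\mu=\de_{k,l}/N_k$ for $k,l\in\Z$. The map $\xi\mapsto\hat\xi=\sum_k\xi_kN_kE_k$ is an isomorphism of $\ell^2(\Z,|N_k|)$ onto $L^2(|\mu|)$, with inverse $\xi_k=\int\hat\xi\,E_k\,d\mu$.
\end{Thm}

\begin{proof}
Take $(a,c,t)=(q^\hf,-q,-s)$ and $(A,B)=(1,0)$, so that $\ga=-\de=-q^\hf/s$. Then
\[
u_k=(-q;q)_\infty\,s^kq^{\hf k^2}\om_k^{-1}(s^2q^{2k+2};q^4)_\infty E_k,\qquad
C(y)=\frac{\te(\ga y)}{(y^2;q^2)_\infty},
\]
and $u_k^2=N_kE_k^2$ by \eqref{eq:theta}. The set $Z$ consists of the points $y_n=-sq^{n+\hf}$ in the unit disc, and \eqref{eq:cond} holds. In \eqref{eq:mass} we have
\[
\Delta=-q^\hf s^{-1}\te(s,-s,-1),\qquad
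\frac{\zeta}{H'(y_n)}=\frac{y_n\,\te(-q^{n+1})}{q^{n+1}\te'(q^{n+1})}
=\frac{(-1)^ny_n\,\te(-1)}{(q;q)_\infty^2},
\]
which gives the stated masses. Now apply Theorem \ref{thm:main}(ii).
\end{proof}

One would prefer a positive measure and a unitary transform. We show that this is impossible, even if the support is allowed to be complex and only every other lattice point is used. In particular it does not help to pass to a two-sided lattice.

\begin{Prp}\label{prop:nogo}
There is no positive Borel measure $\nu\ne0$ on $\C$ for which $E_0,E_2,E_4,\ldots$ are mutually orthogonal elements of $L^2(\nu)$.
\end{Prp}

\begin{proof}
Suppose that $\nu$ exists. We keep the parameters of the previous proof and let $k\ge2$ be even. Iterating \eqref{eq:rec} gives
\[
4z^2u_k=a_ka_{k+1}u_{k+2}+(a_k^2+a_{k-1}^2)u_k+a_{k-1}a_{k-2}u_{k-2},\qquad a_k^2=1-q^{-2k}s^{-2}.
\]
Hence $z^2E_k\in L^2(\nu)$, and
\[
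\int\Re(-4s^2z^2)\,|E_k|^2\,d\nu=\bigl((1+q^2)q^{-2k}-2\Re(s^2)\bigr)\|E_k\|^2 .
\]
With $\Gamma=\{z\mid\Re(s^2z^2)\le0\}$ we obtain, for large $k$,
\begin{equation}\label{eq:sector}
\|E_k\|^2\le4|s|^2q^{2k}\int_\Gamma|z|^2|E_k|^2\,d\nu .
\end{equation}

By \eqref{eq:asu}, $E_k\to1$ locally uniformly, so $\nu$ is finite on compact sets. For large $z\in\Gamma$ and $|y|<1$ the argument of $\ga y$ stays away from $0$, because $4s^2z^2=q(1+y^2)^2/(\ga y)^2$. There $|\te(\ga y)|\asymp\te(-|\ga y|)$ and $|H_n(w)|\ge1/K$. So Lemma \ref{lem:limit} and \eqref{eq:asF} give $|E_2(z)|\asymp|y|^2\te(-|\ga y|)$. On the other hand, as in \eqref{eq:ubound},
\[
|E_k(z)|\le K(-q^3/|\ga y|;q)_\infty\le K|y|^2\te(-|\ga y|),
\]
uniformly in $k\ge2$. So $|E_k|\le K|E_2|$ on $\Gamma$ outside a compact set, and the integral in \eqref{eq:sector} is bounded in $k$. Thus $\|E_k\|\to0$, and Fatou's lemma gives $\nu=0$.
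\end{proof}

\end{document}
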